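# A short proof of the half-period convexity criterion for Abel equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravo, Tian and Zhao proved that $\dot x=A(t)x^3+B(t)x^2$ has at most one positive limit cycle, necessarily hyperbolic, under three hypotheses: a half-period symmetry, a condition on the zeros and signs of $A$, and strict convexity or concavity of $A/B$ as a function of $\int B$. We give a short proof from three elementary identities and the fact that a larger chord of a convex graph cuts off a larger area. The proof shows that the condition on the zeros and signs of $A$ is unnecessary, and that strictness can be weakened to "not affine".

## 1. Introduction

Consider the Abel equation

$$
\dot x=A(t)x^3+B(t)x^2 \tag{1}
$$

with continuous $2\pi$-periodic coefficients. "Periodic" will mean $2\pi$-periodic, and a *limit cycle* is an isolated periodic solution. Let $\Pi$ be the return map $x(0)\mapsto x(2\pi)$. A periodic solution is *hyperbolic* if $\Pi'(x(0))\neq1$. It is then unstable if $\Pi'(x(0))>1$ and stable if $\Pi'(x(0))<1$.

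### Known results

Lins Neto [7] showed that (1) can have arbitrarily many limit cycles. There is at most one nonzero limit cycle if $A$ or $B$ has a fixed sign (Pliss [9], Gasull and Llibre [5]). The same holds if some linear combination of $A$ and $B$, not identically zero, has a fixed sign (Álvarez, Gasull and Giacomini [1]). Huang, Tian and Zhao [6] gave a Chebyshev criterion for at most two.

The criterion considered here assumes

$$
A(t+\pi)=A(t),\qquad B(t+\pi)=-B(t),\qquad B>0\ \text{ on }(0,\pi). \tag{H}
$$

Put $z(t)=\int_0^tB$ and $L=z(\pi)$, and define a continuous function $K$ on $(0,L)$ by

$$
K(z(t))=\frac{A(t)}{B(t)},\qquad 0<t<\pi .
$$

This function is called $\widehat K$ in [2]. It may be unbounded, but it is integrable because $K\,dz=A\,dt$.

**Theorem A** (Bravo, Tian and Zhao [2, Theorem 1]). *Assume (H), and that $A$ has exactly two zeros $t_1<t_2$ in $(0,\pi)$. Assume also one of the following:*

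1. *$A<0$ on $(t_1,t_2)$, $A>0$ on $(0,t_1)\cup(t_2,\pi)$, and $K$ is strictly convex;*
2. *$A>0$ on $(t_1,t_2)$, $A<0$ on $(0,t_1)\cup(t_2,\pi)$, and $K$ is strictly concave.*

*Then (1) has at most one positive limit cycle. If it exists, it is hyperbolic, unstable in the first case and stable in the second.*

To my knowledge, the proof in [2] is the only previous one.

### What is new

We give a simpler, self-contained proof. It establishes the following statement, which contains Theorem A.

**Theorem 1.** *Assume (H), and that $K$ is convex or concave on $(0,L)$ but not affine. Then (1) has at most one positive periodic solution. If it exists, it is hyperbolic, unstable if $K$ is convex and stable if $K$ is concave.*

The words "not affine" cannot be omitted. For $A=0$ and $B=\sin t$, every function $1/(C+\cos t)$ with $C>1$ is a positive periodic solution.

As in [2], we follow the reciprocals $p,q$ of a periodic solution on the two half-periods, and we use the observation made there that $q^2-p^2$ is monotone. The proof has two new ingredients.

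* We take $s=q^2-p^2$ as the independent variable and pair $s$ with $-s$. Stability then reduces to one pointwise inequality.
* We prove that inequality by differentiating $p^2+q^2$ and $p^3+q^3$. The first gives the integral of $K$ between two paired points, and the second gives the sum of the values of $K$ at those points. Convexity compares the two.

The whole proof is in Section 2. Section 3 compares it with the original, and Section 4 shows how it shortens the application to rigid systems in [2].

## 2. Proof of Theorem 1

### Step 1. Reduction to an integral inequality

Time reversal replaces $A(t)$ and $B(t)$ by $-A(\pi-t)$ and $B(\pi-t)$. It preserves (H), replaces $K(z)$ by $-K(L-z)$, and inverts $\Pi$. So we may assume that $K$ is convex.

The domain of $\Pi$ in $(0,\infty)$ is an interval, since solutions do not cross and $x=0$ is a solution. A differentiable function on an interval has at most one zero if its derivative is positive at every zero. Applying this to $\Pi-\mathrm{id}$, we see that it suffices to prove $\Pi'(x(0))>1$ for every positive periodic solution $x$.

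Fix such a solution, and define positive continuous functions $p,q$ on $[0,L]$ by

$$
p(z(t))=\frac1{x(t)},\qquad q(z(t))=\frac1{x(t+\pi)},\qquad 0\le t\le\pi .
$$

The function $y=1/x$ is periodic and satisfies $y\dot y=-By-A$. Hence, with primes denoting $d/dz$ on $(0,L)$,

$$
pp'=-p-K,\qquad qq'=q-K,\qquad p(L)=q(0),\qquad q(L)=p(0). \tag{2}
$$

The variational equation gives the usual formula $\log\Pi'(x(0))=\int_0^{2\pi}(3Ax^2+2Bx)\,dt$ (see [8]). The integrand equals $3\dot x/x-Bx$, so

$$
I:=\log \Pi'(x(0))=-\int_0^{2\pi}Bx\,dt=\int_0^L\Big(\frac1q-\frac1p\Big)\,dz .
$$

We must show that $I>0$.

### Step 2. A change of variable

Put $r=p+q$. The differential equations in (2) give

$$
(q^2-p^2)'=2r, \tag{3}
$$

$$
(p^2+q^2)'=2(q-p)-4K, \tag{4}
$$

$$
(p^3+q^3)'=3r\,(q-p-K). \tag{5}
$$

By (3) and the boundary conditions in (2), the function $s=q^2-p^2$ increases strictly from $-M$ to $M$, for some $M>0$. From now on we regard $z,p,q,r$ as functions of $s\in[-M,M]$. Then

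$$
dz=\frac{ds}{2r},\qquad q-p=\frac sr,\qquad r^4-s^2=4pq\,r^2>0. \tag{6}
$$

For any such function $f$, write $f_\pm(s)=f(\pm s)$ for $0\le s\le M$. By (6),

$$
I=-\int_{-M}^{M}\frac{2s\,ds}{r^4-s^2}
=\int_0^M\Big(\frac{2s}{r_-^4-s^2}-\frac{2s}{r_+^4-s^2}\Big)\,ds .
$$

It is therefore enough to prove

$$
r_+\ge r_-\ \text{ on }[0,M],\qquad r_+\not\equiv r_- . \tag{7}
$$

### Step 3. Comparing $s$ with $-s$

For $n=1,2,3$, define continuous functions on $[0,M]$ by

$$
D_n=(p_+^n+q_+^n)-(p_-^n+q_-^n).
$$

From $q_+^2-p_+^2=s=p_-^2-q_-^2$ we get $q_+^2-p_-^2=p_+^2-q_-^2$. Thus $q_+-p_-$ and $p_+-q_-$ are both positive, both negative or both zero. Consequently *$D_2$ and $D_3$ have the same sign, and the same zeros, as $D_1=r_+-r_-$.* All three vanish at $s=0$ and, by (2), at $s=M$.

Put $k=K(z_+)+K(z_-)$. Integrating (4) from $z_-$ to $z_+$ and using (6), we obtain

$$
D_2(s)=\int_0^s\sigma\Big(\frac1{r_+(\sigma)^2}-\frac1{r_-(\sigma)^2}\Big)\,d\sigma-4\int_{z_-(s)}^{z_+(s)}K\,dz ,\qquad 0\le s\le M. \tag{8}
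$$

By (5) and (6), $\frac23\frac{d}{ds}(p^3+q^3)=s/r-K$. Adding the values of this expression at $s$ and $-s$ gives

$$
\frac23\,\frac{dD_3}{ds}=s\Big(\frac1{r_+}-\frac1{r_-}\Big)-k,\qquad 0\le s<M. \tag{9}
$$

### Step 4. Convexity

Being convex, $K$ is bounded below on $(0,L)$ and monotone near each endpoint. So it extends continuously to $[0,L]$ with values in $(-\infty,+\infty]$. Thus $k:[0,M]\to(-\infty,+\infty]$ is continuous, and it is finite on $[0,M)$. Where $k$ is finite, let

$$
G=\frac{z_+-z_-}{2}\,k-\int_{z_-}^{z_+}K\,dz .
$$

This is the area between the graph of $K$ and its chord over $[z_-,z_+]$. The interval grows with $s$, and by convexity the chord over a larger interval lies on or above both the graph and the smaller chord. Hence *$G$ is nondecreasing.*

At any point $s$ where $r_+=r_-$ and $k$ is finite, we have $D_2=0$, so (8) becomes

$$
\frac{z_+(s)-z_-(s)}{2}\,k(s)=G(s)+\frac14\int_0^s\sigma\Big(\frac1{r_+(\sigma)^2}-\frac1{r_-(\sigma)^2}\Big)\,d\sigma . \tag{10}
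$$

Suppose that $r_+<r_-$ somewhere. Then there are $0\le a<b\le M$ such that $r_+<r_-$ on $(a,b)$, with equality at $a$ and $b$. So $D_3<0$ on $(a,b)$ and $D_3(a)=D_3(b)=0$.

By (9), $\frac23\,dD_3/ds$ tends to $-k(a)$ as $s\downarrow a$ and to $-k(b)$ as $s\uparrow b$. If $k(a)<0$, then $D_3$ would be positive just to the right of $a$. If $0<k(b)\le+\infty$, then $D_3$ would be positive just to the left of $b$. Therefore

$$
k(a)\ge0\ge k(b).
$$

In particular $k(b)$ is finite, so (10) holds at both $a$ and $b$. Its left side is nonnegative at $a$ and nonpositive at $b$. But its right side is strictly larger at $b$ than at $a$, since $G$ is nondecreasing and $r_+<r_-$ on $(a,b)$. This contradiction proves $r_+\ge r_-$.

Finally, suppose that $r_+\equiv r_-$. Then $D_3\equiv0$, so $k\equiv0$ by (9), and $G\equiv0$ by (10). Thus $K$ coincides with its chord on each interval $[z_-,z_+]$. These intervals increase to $[0,L]$, so $K$ is affine, contrary to the hypothesis. This proves (7), and with it Theorem 1. $\qquad\blacksquare$

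## 3. Comparison with the original proof

The plan of showing that all positive periodic solutions have the same stability is classical. The passage to a half-period, the function $r$, and identity (3) are taken from [2]. There (3) appears as $\frac{d}{dt}(rR)=-2Br$, with $R=p-q$.

The proof in [2] uses $r$ as the independent variable. Since $r$ is not monotone, it has to be inverted on three branches, and the hypothesis on the zeros and signs of $A$ is needed to describe them. That proof then has four stages:

1. The stability integral is transformed twice, so that its integrand contains a product $UV$ of two functions comparing the branches (Propositions 1 and 2).
2. Differential equations for $U$ and $V$ are derived and evaluated at their zeros (Propositions 3 and 4).
3. A separate reflection lemma, proved with an integrating factor, brings in convexity (Lemma 1).
4. The signs of $U$ and $V$ are determined, each on two ranges of $r$ (Claims 1 and 2).

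The variable $s$ is a global coordinate, so our proof has no branches and never refers to the zeros of $A$. The single comparison (7) replaces the four sign determinations. The reflection lemma is neither used nor reproved: convexity acts through the area $G$, and (10) is just the integral of (4).

## 4. Rigid cubic systems

Because Theorem 1 has no hypothesis on the zeros of $A$, it gives a quick proof of the upper bound in [2, Theorem 2], a special case of the first problem in Gasull's list [4]. The proof in [2] also uses a computation of Lyapunov quantities and a nonexistence theorem of Bravo and Torregrosa [3]. Neither is needed here.

**Corollary 2** ([2]). *Let $F(u,v)$ be a real polynomial of degree at most two with $F(0,0)=0$. Then the system $\dot u=-v+uF$, $\dot v=u+vF$ has at most one limit cycle.*

*Proof.* The angular velocity is $1$. As a function of the polar angle $t$, the radius $x$ satisfies (1), where $B$ and $A$ are the linear and quadratic parts of $F$ evaluated at $(\cos t,\sin t)$.

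If $B\equiv0$, then $\frac{d}{dt}x^{-2}=-2A$. So $x^{-2}$ has the same increment over a period along every positive solution, and no positive periodic solution is isolated.

Otherwise, after a rotation and a scaling,

$$
B=\sin t,\qquad A=\alpha+\beta\sin^2t+\gamma\sin t\cos t .
$$

With $w=1-z=\cos t$, this gives

$$
K=\frac{\alpha}{\sqrt{1-w^2}}+\beta\sqrt{1-w^2}+\gamma w .
$$

The function $1/\sqrt{1-w^2}$ is strictly convex and $\sqrt{1-w^2}$ is strictly concave. So Theorem 1 applies whenever $\alpha\beta\le0$ and $(\alpha,\beta)\ne(0,0)$.

If $\alpha\beta>0$, suppose that $x$ is a positive periodic solution. At every zero of $x(t)-x(-t)$, the derivative of this difference is $2(\alpha+\beta\sin^2t)\,x(t)^3$, which has a fixed strict sign. So the difference has at most one zero. But it vanishes at $0$ and $2\pi$, a contradiction.

If $\alpha=\beta=0$, both coefficients are odd. Every solution defined on $[-\pi,\pi]$ is then even, hence periodic, and none is isolated. $\qquad\blacksquare$
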